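# A backward stable s-step GMRES with an optimal number of synchronizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carson and Ma showed that $s$-step GMRES reaches a backward error of order $u\,\kappa(B)$, provided $u\,\kappa(A)\kappa(B)$ is small. Here $u$ is the unit roundoff and $B$ is the whole computed Krylov basis, for whose condition number no a priori bound is available. We give an $s$-step GMRES for which both the factor $\kappa(B)$ and the proviso disappear. For every matrix and block size, each computed iterate is, to working accuracy, the exact GMRES iterate for a nearby matrix.

The method uses one global reduction per full block, and shortens a block only when a test fails. We bound the number of reductions a priori and prove a matching lower bound for Krylov-type algorithms. With $O(n)$ matrix–vector products of accuracy $\varepsilon$, systems of order $n$ and condition number $\kappa$ need on the order of $n\log\kappa/\log(1/\varepsilon)$ reductions in the worst case, up to an additive constant.

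## 1. Introduction

### 1.1 Previous results

GMRES needs a global reduction, that is, a round of inner products, at every step. With Householder or modified Gram–Schmidt orthogonalization it is backward stable [8, 13]; a general framework is given in [4]. The $s$-step variants [1, 10] generate $s$ Krylov vectors at a time and need only a few reductions per block.

The best stability theorem we know for these variants is due to Carson and Ma [5, Theorem 1]. Let $M_L,M_R$ be the preconditioners, $\tilde B$ the whole computed basis with scaled columns, and $\tilde Z$ the computed $M_R^{-1}\tilde B$. Collect all rounding constants and dimensional factors in $\epsilon$. The theorem says that if $\epsilon\,\kappa(M_L)\kappa(A)\kappa(\tilde Z)$ is small, then at a certain "key" iteration

$$
\frac{\|b-A\hat x\|}{\|b\|+\|A\|_F\|\hat x\|}\lesssim \epsilon\,\kappa(M_L)\kappa(\tilde Z)\lesssim\epsilon\,\kappa(M_L)\kappa(M_R)\,\kappa(\tilde B). \tag{1}
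$$

They note that it is not clear how to bound $\kappa(\tilde B)$ a priori. They also propose a modified Arnoldi process. Its basis is shown to be well conditioned only under a further, unproved hypothesis on the computed blocks [5, Section 6].

Later work retains a dependence on the basis. In [6], the theorem is applied to orthogonalization schemes with one or two reductions per block. For sketched GMRES, [3] sharpens $\kappa(Z)$ to the a posteriori quantity $\|Z\|\|\hat y\|/\|\hat x\|$, where $\hat y$ is the coefficient vector. Xu, Alonso and Darve [16] adapt the block size to the conditioning of each block, and leave backward stability open.

### 1.2 Setting

We use the standard model of floating-point arithmetic, without overflow or underflow. The symbol $\|\cdot\|$ denotes the 2-norm. The matrix $A\in\mathbb R^{n\times n}$ is applied by a routine satisfying

$$
\|\mathrm{fl}(Av)-Av\|\le\varepsilon\alpha\|v\|,\qquad \alpha\ge\|A\|,\quad \alpha>0,\quad \varepsilon\ge(n+2)u. \tag{2}
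$$

For a stored matrix one may take $\alpha=\|A\|_F$ and $\varepsilon=O(nu)$, or $\alpha=\|A\|$ and $\varepsilon=O(n^{3/2}u)$. The initial guess is zero, $b\ne0$, and the backward error is

$$
\operatorname{be}(x)=\frac{\|b-Ax\|}{\|b\|+\alpha\|x\|}\le1 .
$$

From now on, $\lesssim$ and $O(\cdot)$ hide absolute constants only. For vectors and matrices, $O(\cdot)$ refers to the 2-norm. The numbers $c_1,c_2,c_0$ are sufficiently small absolute constants, chosen in that order. The hidden constants do not depend on them.

### 1.3 New results

The algorithm is given in Section 2. It has a block size $s$ and a step limit $N$, with $1\le s\le N\le n$. It uses a polynomial basis, called the *probe*, only to predict coefficients.

**Theorem 1 (stability).** *Assume (2) and $N^2\varepsilon\le c_0$. For every $A$, $b$, $s$ and choice of probe, the algorithm is well defined and has the following properties.*

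*(a) Its basis, with normalized columns, has condition number less than $1.3$.*

*(b) For every computed iterate $\hat x_k$ there is a matrix $E_k$ with $\|E_k\|_F\lesssim N^{3/2}\varepsilon\alpha$ such that the exact $k$-th GMRES iterate $x_k$ for $(A+E_k)x=b$ satisfies $\|\hat x_k-x_k\|\lesssim\sqrt N\varepsilon\|x_k\|$. In particular,*

$$
\|b-A\hat x_k\|\le\min_{\deg\pi\le k,\ \pi(0)=1}\|\pi(A+E_k)b\|+O(N^{3/2}\varepsilon)\,\alpha\|\hat x_k\|. \tag{3}
$$

*(c) If the run ends by convergence or breakdown, its output satisfies $\operatorname{be}(\hat x)\lesssim N^{3/2}\varepsilon$. If $N=n$, it always ends in one of these two ways.*

There is no hypothesis on $\kappa(A)$. Part (b) also controls the speed of convergence, which (1) does not.

For a direct comparison with (1), consider a preconditioned system $A_0x=b_0$. As in [5], suppose that $M_R^{-1}v$, $M_L^{-1}A_0v$ and $M_L^{-1}b_0$ are computed with errors at most

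$$
\delta\|M_R^{-1}\|\|v\|,\qquad \delta\|M_L^{-1}\|\|A_0\|_F\|v\|,\qquad \delta\|M_L^{-1}\|\|b_0\|,
$$

respectively, where $\delta\ge(n+2)u$.

**Corollary 2.** *Assume $3N^2\delta\le c_0$. Run the algorithm on $A=M_L^{-1}A_0M_R^{-1}$ and $b=\mathrm{fl}(M_L^{-1}b_0)$, and apply $M_R^{-1}$ to its output to obtain $\hat x$. In the situation of Theorem 1(c),*

$$
\frac{\|b_0-A_0\hat x\|}{\|b_0\|+\|A_0\|_F\|\hat x\|}\lesssim N^{3/2}\delta\,\kappa(M_L)\kappa(M_R).
$$

Stability alone could be obtained by reverting to $s=1$. The next theorem shows that the saving in communication is kept.

**Theorem 3 (number of reductions).** *Use the monomial probe, assume $N^4\varepsilon\le c_0$, and put $\kappa=\alpha/\sigma_{\min}(A)$. A run that ends at step $p$ uses at most*

$$
\frac ps+O\!\left(1+\frac{p\log(2\kappa)}{\log(1/\varepsilon)}\right)
$$

*reductions. If $(28\kappa)^s\le\varepsilon^{-1/8}$, it uses at most $p/s+36$.*

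*In particular, let $2\le\kappa\le1/\varepsilon$, $N=n$ and $s=\min\{n,\lceil\log(1/\varepsilon)/\log(2\kappa)\rceil\}$. Then backward error $O(n^{3/2}\varepsilon)$ is reached with $O(n)$ products and $O(1+n\log\kappa/\log(1/\varepsilon))$ reductions.*

For general probes, Proposition 8 gives a condition for a block to be accepted in full. No factor in that condition accumulates from block to block.

To state the lower bound, call a deterministic algorithm *Krylov-type* if it starts with the vector $b$ and uses three operations:

- It forms exact linear combinations of vectors it holds.
- It multiplies a held vector $v$ by $A$, with an arbitrary error of norm at most $\varepsilon\|A\|\|v\|$.
- It performs a reduction, which reveals the exact inner products of all held vectors.

Its decisions and coefficients may depend on $A$, $b$, $\varepsilon$ and the results of earlier reductions. Its output is a held vector. This model covers $s$-step, pipelined, restarted and polynomially preconditioned methods built from inner products.

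**Theorem 4 (lower bound).** *Let $n$ be even, $\kappa>1$ and $0<\varepsilon<1$, and put $d=\lceil\log(2n/\varepsilon^2)/\log\kappa\rceil$. There is a system of order $n$, with $A$ normal, $\alpha=\|A\|=1$ and $\kappa(A)=\kappa$, that has the following property. If a Krylov-type algorithm always reaches $\operatorname{be}(x)<1/(\sqrt2\kappa)$ on it with at most $M$ products and $r$ reductions, then*

$$
r\ge\frac{n-2}{2d}-\frac{2M}{n}-1 .
$$

When $n,\kappa\le1/\varepsilon$, we have $d\lesssim\log(1/\varepsilon)/\log\kappa$. So for $\kappa\ge2$ and $n^{3/2}\varepsilon\kappa$ small, Theorem 3 is optimal among Krylov-type algorithms with $O(n)$ products, up to a constant factor and an additive constant. In this model, some shortening of blocks is unavoidable.

Finally, a change of algorithm is necessary, because the classical process has no guarantee like Theorem 1(c). Such failures were observed numerically in [5]. We prove one.

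**Proposition 5.** *For every even $n\ge114$ there is an integer system with $\kappa(A)<40$ on which classical unrestarted $2$-step GMRES [5, Algorithms 1 and 2] fails in IEEE double precision. With the monomial basis and Gram–Schmidt orthogonalization, every block has condition number less than $3$, yet every iterate has $\operatorname{be}(\hat x)>1/500$, where $\alpha=\|A\|$.*

**Scope.** These are worst-case results with unoptimized constants, and we report no experiments. Theorem 3 describes how the cost scales with precision and conditioning; it is too pessimistic to select $s$ in double precision. Global reductions are the only communication we count.

## 2. The algorithm

The usual $s$-step methods form their basis, or their iterate, from linear combinations of polynomial basis vectors. This amplifies rounding errors, and the amplification can compound over the blocks. We use the polynomial basis only to *predict* the next $s$ columns of the Hessenberg matrix, and then discard it. We then *replay* the Arnoldi recurrence with the predicted coefficients, which needs no inner products. A poor prediction can spoil orthogonality, which is tested, but it cannot spoil the Arnoldi relation.

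Several ingredients are known.

- The change-of-basis formula (4) is standard [1, 10].
- Partial Cholesky factorization and discarding the tail of a block are used in [16].
- Merging reductions by delaying one of them is used in [6, 15].
- Rerunning an Arnoldi recurrence with stored coefficients is used for polynomial evaluation in [2].

The algorithm builds vectors $z_1=b,z_2,\dots$ and an upper Hessenberg matrix $H$ with unit subdiagonal. The vectors are not normalized; rescaling by powers of two would change no rounding error.

Double subscripts denote entries. A single subscript $j$ denotes the first $j$ columns of a basis, the leading $j\times j$ part of a triangular matrix, or the leading $(j+1)\times j$ part of a Hessenberg matrix. Let $G$ be the computed Gram matrix of the $z_j$, and $R$ the computed Cholesky factor of its accepted part. Cholesky factors are computed column by column. Put

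$$
\theta=\frac1{12\sqrt N}.
$$

A block starts with accepted vectors $z_1,\dots,z_m$, where $m\le N$, and with $H_{m-1}$. Initially $m=1$. Set $\ell=\min(m+s,N+1)$.

**1. Probe.** Put $y_i=z_i$ for $i\le m$, and compute

$$
y_{m+1}=Az_m,\qquad y_{j+1}=Ay_j-\sum_{i=m}^jT_{ij}y_i\quad(m<j<\ell).
$$

The coefficients $T_{ij}$ are arbitrary. Taking them all zero gives the *monomial probe*. Complete them to a Hessenberg matrix $T$ with unit subdiagonal, whose first $m-1$ columns are those of $H$ and whose remaining entries are zero. Thus $Te_m=e_{m+1}$. Compute the new entries of the Gram matrix of $Y_\ell$.

**2. Predict.** Extend $R_m$ to the Cholesky factor $S$ of this Gram matrix. If a nonpositive pivot occurs at index $j>m$, stop the factorization and set $\ell=j$. Let $U$ be unit upper triangular, with $U_m=I$ and, for $m<j\le\ell$,

$$
U_{1:m,j}=R_m^{-1}S_{1:m,j}\ \ \text{(by substitution)},\qquad U_{ij}=S_{ij}/S_{ii}\quad(m<i<j).
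$$

The pivot at index $\ell$ is not used. Compute columns $m,\dots,\ell-1$ of $H$ by substitution in

$$
H_{\ell-1}U_{\ell-1}=U_\ell T_{\ell-1}. \tag{4}
$$

**3. Replay.** Compute

$$
z_{j+1}=Az_j-\sum_{i\le j}H_{ij}z_i\qquad(m\le j<\ell), \tag{5}
$$

and then the new entries of $G$.

**4. Test.** For $j=m,\dots,\ell-1$, accept $z_{j+1}$ as long as

$$
\sum_{i\le j}G_{i,j+1}^2/G_{ii}<\theta^2\,G_{j+1,j+1}. \tag{6}
$$

Discard the first vector that fails and all later ones. Extend $R$ to the accepted vectors. The next block starts from the last accepted vector.

**5. Iterates.** For each newly accepted $z_{k+1}$, update the Givens factorization for

$$
\min_a\|R_{11}e_1-La\|,\qquad L=R_{k+1}H_k .
$$

This gives the usual residual estimate $\hat\rho_k$. The iterate is $\hat x_k=Z_ka$, with $a$ obtained by back substitution; it is formed only when wanted. Stop at the first $k$ for which $\hat\rho_k\le\varepsilon R_{11}$ (*convergence*) or $k=N$.

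If $z_{m+1}$ itself fails the test, we have a *breakdown*. Let $L$ be $R_m$ times the leading $m\times m$ part of $H$. Solve $La=R_{11}e_1$ in the same way and return $\hat x_m=Z_ma$. If the last diagonal entry of the triangular factor is exactly zero, first replace it by $\varepsilon\alpha R_{mm}$.

**Cost.** In (5), the terms with $i\le m$ form a single matrix–matrix product. A block costs at most $2s$ products with $A$, about $6nms+O(ns^2)$ operations on long vectors, and $O((m+s)^2s)$ operations on small matrices.

Before performing the reduction in step 3, generate the next probe from $z_\ell$ and include its inner products in that reduction. If the whole block is accepted, this probe is the correct one. Otherwise it is recomputed, at the cost of one more reduction.

Call a block *short* if it is not the last block and accepts fewer than $s$ vectors. If a run returns $\hat x_p$ and has $\nu$ short blocks, it has at most $p/s+\nu+1$ blocks. Hence

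$$
\#\text{reductions}\le p/s+2\nu+2,\qquad \#\text{products}\le2p+3s(\nu+1). \tag{7}
$$

## 3. Backward stability

We use four standard facts from [9].

- **(F1)** A sum of $O(n)$ products, evaluated in any order, has error $O(\varepsilon)$ times the sum of the absolute values of its terms (Chapter 3).
- **(F2)** Substitution with a triangular matrix $C$ solves exactly a system with matrix $C+\Delta$, where $|\Delta|\lesssim\varepsilon|C|$ entrywise (Theorem 8.5).
- **(F3)** Let $X$ have at most $N+1$ nonzero columns, let $D$ be the diagonal matrix of their norms, and put $\tilde X=XD^{-1}$. If $N\varepsilon/\sigma_{\min}(\tilde X)^2$ is sufficiently small, Cholesky factorization of the computed Gram matrix succeeds. For the computed factor $S$ and $\tilde S=SD^{-1}$, every entry of $\tilde S^T\tilde S-\tilde X^T\tilde X$ is $O(\varepsilon)$ (Theorems 10.5 and 10.7, with (F1)).
- **(F4)** In Givens QR factorization, the computed sines and cosines have relative error $O(u)$ with respect to the exact rotations determined by the computed data. These exact rotations map $L+\Delta$ to the computed triangular factor, for some $\Delta$ with $\|\Delta e_j\|\lesssim\varepsilon\|Le_j\|$ (Lemma 19.7 and Theorem 19.10).

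For the analysis, put

$$
v_j=z_j/\|z_j\|,\qquad D=\operatorname{diag}(\|z_j\|),\qquad \tilde H=DHD^{-1},\qquad\tilde R=RD^{-1}.
$$

Entrywise error bounds are preserved by such diagonal scalings.

**Lemma 6.** *If $z_1,\dots,z_{k+1}$ have been accepted, then $\|V_{k+1}^TV_{k+1}-I\|_F\le1/4$. The factor $R_{k+1}$ exists, and $\|\tilde R_{k+1}^T\tilde R_{k+1}-V_{k+1}^TV_{k+1}\|_F\lesssim N\varepsilon$. Moreover,*

$$
AV_k=V_{k+1}\tilde H_k+F_k,\qquad\|F_k\|_F\lesssim N\varepsilon\alpha,\qquad\|\tilde H_k\|\le2\alpha. \tag{8}
$$

*Proof.* A zero vector fails (6). For a nonzero vector, (F1) shows that the computed test compares $\|V_j^Tv_{j+1}\|+O(\sqrt N\varepsilon)$ with $\theta$. Since $N\varepsilon$ is small,

$$
\text{acceptance}\Rightarrow\|V_j^Tv_{j+1}\|\le2\theta,\qquad
\text{rejection}\Rightarrow\|V_j^Tz_{j+1}\|\ge\tfrac\theta2\|z_{j+1}\|. \tag{9}
$$

Hence $\|V_{k+1}^TV_{k+1}-I\|_F^2\le2N(2\theta)^2=1/18$. In particular, the singular values of $V_{k+1}$ lie in $[\sqrt3/2,\sqrt5/2]$. The claims about $R$ follow from (F3).

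Divide the computed recurrence (5) by $\|z_j\|$. By (2) and (F1),

$$
Av_j=V_{k+1}\tilde H_ke_j+f_j,\qquad\|f_j\|\lesssim\varepsilon\big(\alpha+\sqrt N\|\tilde H_ke_j\|\big).
$$

Since $\frac{\sqrt3}2\|\tilde H_ke_j\|\le\alpha+\|f_j\|$, we obtain $\|\tilde H_ke_j\|\le2\alpha$, and then $\|f_j\|\lesssim\sqrt N\varepsilon\alpha$. This bounds $F_k$. Finally, $\frac{\sqrt3}2\|\tilde H_k\|\le\frac{\sqrt5}2\alpha+\|F_k\|$. ∎

This proof uses nothing about the accuracy of the prediction.

**Lemma 7.** *At a breakdown, let $\tilde h$ consist of the entries $\|z_i\|H_{im}/\|z_m\|$, $i\le m$. Then $\|\tilde h\|\lesssim\alpha$ and $\|Av_m-V_m\tilde h\|\lesssim N^{3/2}\varepsilon\alpha$.*

*Proof.* Because $Ue_m=e_m$ and $Te_m=e_{m+1}$, column $m$ of (4) reads $He_m=Ue_{m+1}$. Its first $m$ entries are therefore obtained from $\mathrm{fl}(Z_m^Ty_{m+1})$ by substitution with $R_m^T$ and then with $R_m$. By (2), (F1) and (F2),

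$$
(\tilde R_m+\Delta')^T(\tilde R_m+\Delta'')\tilde h=V_m^TAv_m+O(\sqrt N\varepsilon\alpha),\qquad\|\Delta'\|,\|\Delta''\|\lesssim\sqrt N\varepsilon .
$$

By Lemma 6, the matrix on the left is $V_m^TV_m+O(N\varepsilon)$. Thus $\|\tilde h\|\lesssim\alpha$ and

$$
\|V_m^T(Av_m-V_m\tilde h)\|\lesssim N\varepsilon\alpha.
$$

The scaled replayed vector $w=z_{m+1}/\|z_m\|$ equals $Av_m-V_m\tilde h+O(\sqrt N\varepsilon\alpha)$. It was rejected, so (9) gives $\|w\|\le2\theta^{-1}\|V_m^Tw\|\lesssim N^{3/2}\varepsilon\alpha$. ∎

### Proof of Theorem 1

Part (a) follows from Lemma 6, since $\sqrt{5/3}<1.3$.

For (b), fix an iterate $k$. Put $k'=k$ at a breakdown and $k'=k+1$ otherwise. Here $\tilde H$ denotes the $k'\times k$ part of the scaled Hessenberg matrix, and $\tilde R=\tilde R_{k'}$. Lemmas 6 and 7 give

$$
\|\tilde H\|\lesssim\alpha,\qquad\|AV_k-V_{k'}\tilde H\|_F\lesssim N^{3/2}\varepsilon\alpha.
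$$

*Passing to an orthonormal basis.* Let $V_{k'}=Q\bar R$ be the exact QR factorization with positive diagonal. The upper triangular matrix $\Theta=\bar R\tilde R^{-1}$ has positive diagonal and satisfies $\|\Theta^T\Theta-I\|_F\lesssim N\varepsilon$. Since $\Theta^{-T}$ is lower triangular and $|x-1|\le|x-1/x|$ for $x>0$,

$$
\|\Theta-I\|_F\le\|\Theta-\Theta^{-T}\|_F=\|\Theta^{-T}(\Theta^T\Theta-I)\|_F\lesssim N\varepsilon .
$$

So $\|\bar R-\tilde R\|_F\lesssim N\varepsilon$. By (F1), the computed $L$ satisfies

$$
\|LD_k^{-1}-\tilde R\tilde H\|_F\lesssim\varepsilon\|\tilde R\|_F\|\tilde H\|_F\lesssim N\varepsilon\alpha.
$$

Combining these estimates gives

$$
\|AV_k-QLD_k^{-1}\|_F\lesssim N^{3/2}\varepsilon\alpha. \tag{10}
$$

*The small problem.* The subdiagonal entries of $L$ are diagonal entries of $R$, so they are nonzero. Let $C$ be the computed $k\times k$ triangular factor of $L$. It is nonsingular, in the square case because of the pivot replacement. By (F4),

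$$
L+\Delta=\Phi\begin{bmatrix}C\\0\end{bmatrix},\qquad\|\Delta D_k^{-1}\|_F\lesssim\sqrt N\varepsilon\alpha. \tag{11}
$$

The zero row is absent if $k'=k$, and the bound includes a possible pivot replacement. The matrix $\Phi$ is a product of exact rotations with angles $\varphi_j$. It is orthogonal and upper Hessenberg, with nonzero subdiagonal entries $\pm\sin\varphi_j$.

Each entry of the transformed right-hand side is a product of $R_{11}=\|b\|(1+O(\varepsilon))$ and computed sines and cosines. It therefore has *relative* error $O(\varepsilon)$ with respect to the corresponding entry of $\|b\|\Phi^Te_1$. Move these errors, and those of back substitution, into the rows of $C$. The computed $a$ then satisfies

$$
C'a=\|b\|(\Phi^Te_1)_{1:k},\qquad|C'-C|\lesssim\varepsilon|C|.
$$

Put

$$
L'=\Phi\begin{bmatrix}C'\\0\end{bmatrix}D_k^{-1},\qquad\tilde a=D_ka.
$$

The matrix $L'$ is Hessenberg, with nonzero subdiagonal and full column rank. The vector $\tilde a$ is the unique minimizer of $\big\|\|b\|e_1-L'\tilde a\big\|$. The minimum is $0$ at a breakdown. Otherwise it is

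$$
\rho_k=\|b\|\prod_{j\le k}|\sin\varphi_j|=(1+O(\varepsilon))\hat\rho_k .
$$

By (10) and (11), $\|AV_k-QL'\|_F\lesssim N^{3/2}\varepsilon\alpha$.

*The nearby matrix.* Following the usual construction [14], put $E_k=(QL'-AV_k)V_k^+$. Then $\|E_k\|_F\lesssim N^{3/2}\varepsilon\alpha$, and

$$
(A+E_k)V_k=QL',\qquad b=\|b\|Qe_1 .
$$

The first $j$ columns of $Q$ and of $V_{k'}$ span the same space, and $L'$ has nonzero subdiagonal. By induction on $j$, the columns of $V_k$ span the $k$-th Krylov space of $A+E_k$ and $b$. Hence $x_k=V_k\tilde a$ is the exact GMRES iterate.

By (F1), $\|\hat x_k-x_k\|\lesssim\varepsilon\|\tilde a\|_1\lesssim\sqrt N\varepsilon\|x_k\|$. The triangle inequality gives (3).

For (c), the minimum in (3) is $O(\varepsilon)\|b\|$ at convergence and $0$ at a breakdown. Every block accepts a vector or breaks down. Accepted vectors are linearly independent, so $z_{n+1}$ is never accepted. A run with $N=n$ therefore ends by convergence or breakdown. ∎

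### Proof of Corollary 2

Condition (2) holds with $\alpha=\|M_L^{-1}\|\|A_0\|_F\|M_R^{-1}\|$ and $\varepsilon=3\delta$. Let $w$ be the output of the algorithm, so that $\hat x=\mathrm{fl}(M_R^{-1}w)$. By Theorem 1(c),

$$
\begin{aligned}
\|M_L^{-1}(b_0-A_0\hat x)\|&\le\|b-Aw\|+\delta\|M_L^{-1}\|\|b_0\|+\delta\alpha\|w\|\\
&\lesssim N^{3/2}\delta\big(\|M_L^{-1}\|\|b_0\|+\alpha\|w\|\big).
\end{aligned}
$$

If $\delta\kappa(M_R)>1/2$, the claim holds because the backward error is at most $1$. Otherwise, $\|w\|\le\|M_R\|\|\hat x\|+\delta\kappa(M_R)\|w\|$ gives $\|w\|\le2\|M_R\|\|\hat x\|$. Substitute this and multiply by $\|M_L\|$. ∎

## 4. When a block is accepted

Fix a block that starts at $m$, and an index $q$ with $m<q\le\min(m+s,N+1)$. In this section, $H$ and $z_{m+1},\dots,z_q$ are the quantities computed in this block.

Put $D_Y=\operatorname{diag}(\|y_1\|,\dots,\|y_q\|)$ and $\tilde Y=Y_qD_Y^{-1}$. Let $\tilde T$ be the $q\times(q-1)$ matrix with entries $\|y_i\|T_{ij}/\|y_j\|$. Define

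$$
\chi=\frac1{\sigma_{\min}(\tilde Y)},\qquad\tau=\max\Big\{1,\ \max_{m\le j<q}\frac{\|\tilde Te_j\|_1}{\alpha}\Big\},
$$

with $\chi=\infty$ if the columns of $Y_q$ are dependent. For the monomial probe, $\tau\le2$. Since $V_m$ is well conditioned, $\chi$ measures only how independent the new probe vectors are of each other and of $V_m$.

If the Cholesky factorization in step 2 passes pivot $q$, put $\omega_j=\|z_j\|$ for $j\le m$ and $\omega_j=S_{jj}$ for $m<j\le q$. Let $K$ be the $q\times(q-1)$ matrix with entries $\omega_iH_{ij}/\omega_j$. Let $\Gamma\ge1$ be the least constant such that every solution of

$$
d_m=0,\qquad K_{j+1,j}d_{j+1}=Ad_j-\sum_{i=m+1}^jK_{ij}d_i+\psi_j\quad(m\le j<q) \tag{12}
$$

satisfies $\max_j\|d_j\|\le\Gamma\max_j\|\psi_j\|/\alpha$. Thus $\Gamma$ is the error growth over at most $s$ steps of the recurrence.

**Proposition 8.** *If $N^2\varepsilon\chi(\chi+\tau)\le c_1$, the factorization passes pivot $q$, and*

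$$
S_q^TS_q\succeq\tfrac12Y_q^TY_q,\qquad\|K\|\le2\alpha. \tag{13}
$$

*If also $N^2\varepsilon\chi(\chi+\tau\Gamma)\le c_1$, the block accepts $z_{m+1},\dots,z_q$.*

*Proof.* We construct vectors that are nearly orthogonal and nearly satisfy the predicted recurrence. We then compare the replayed vectors with them.

By (F3), $\tilde S=S_qD_Y^{-1}$ exists and $\tilde S^T\tilde S=\tilde Y^T\tilde Y+O(N\varepsilon)$. This gives the first part of (13), together with

$$
\|\tilde S^{-1}\|\lesssim\chi,\qquad(\tilde Y\tilde S^{-1})^T(\tilde Y\tilde S^{-1})=I+O(N\varepsilon\chi^2).
$$

*Orthogonality of the predicted vectors.* Put $W=\operatorname{diag}(\omega_j)\,U_qD_Y^{-1}$ and $J=\operatorname{diag}(\tilde R_m,I)$. The first $m$ columns of $JW$ and $\tilde S$ agree. For $j>m$, (F2) gives

$$
\big(\tilde R_m+O(\sqrt N\varepsilon)\big)W_{1:m,j}=\tilde S_{1:m,j},
$$

and $W_{ij}=\tilde S_{ij}(1+O(u))$ for $i>m$. The columns of $\tilde S$ have norm $1+O(\varepsilon)$, and $J$ is well conditioned. Hence

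$$
JW=\tilde S+\Delta_1,\qquad\|\Delta_1\|_F\lesssim N\varepsilon,\qquad\|W\|_F\lesssim\sqrt N,\qquad\|W^{-1}\|\lesssim\chi .
$$

Define $P=[p_1,\dots,p_q]=\tilde YW^{-1}$. Then $P_m=V_m$. Since $P=(\tilde Y\tilde S^{-1})(J-\Delta_1W^{-1})$,

$$
P^TP=J^TJ+O(N\varepsilon\chi^2). \tag{14}
$$

So the singular values of $P$ lie in $[0.8,1.2]$, and $\|P_j^Tp_{j+1}\|\lesssim N\varepsilon\chi^2$ for $m\le j<q$.

*Their recurrence.* By (8), (2) and (F1),

$$
A\tilde Y_{q-1}=\tilde Y\tilde T+F,\qquad\|F\|_F\lesssim N\varepsilon\tau\alpha,\qquad\|\tilde T\|_F\lesssim\sqrt N\tau\alpha.
$$

The computed $H$ satisfies (4) with an entrywise error $O(\varepsilon)(|U||T|+|H||U|)$. After scaling, this becomes

$$
KW_{q-1}=W\tilde T+\Delta_2,\qquad\|\Delta_2\|_F\lesssim N\varepsilon(\tau\alpha+\|K\|).
$$

Therefore $AP_{q-1}=PK+F'$, where

$$
F'=(F-P\Delta_2)W_{q-1}^{-1},\qquad\|F'\|_F\lesssim N\varepsilon\chi(\tau\alpha+\|K\|).
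$$

Now $0.8\|K\|\le1.2\alpha+\|F'\|$, and $N\varepsilon\chi\tau$ is small. Hence $\|K\|\le2\alpha$, and

$$
AP_{q-1}=PK+F',\qquad\|F'\|_F\lesssim N\varepsilon\chi\tau\alpha. \tag{15}
$$

*The replayed vectors.* Put $\zeta_j=z_j/\omega_j$, $d_j=\zeta_j-p_j$ and $\mu=\max_{j\le q}\|d_j\|$. Then $d_j=0$ for $j\le m$. Dividing the computed recurrence (5) by $\omega_j$ gives

$$
K_{j+1,j}\zeta_{j+1}=A\zeta_j-\sum_{i\le j}K_{ij}\zeta_i+O\big(\sqrt N\varepsilon\alpha(1+\mu)\big).
$$

Subtract column $j$ of (15). The $d_j$ then satisfy (12), so

$$
\mu\lesssim\Gamma\big(N\varepsilon\chi\tau+\sqrt N\varepsilon(1+\mu)\big).
$$

Under the second hypothesis, $\sqrt N\varepsilon\Gamma\le c_1$, and hence $\mu\lesssim N\varepsilon\chi\tau\Gamma$. In particular, $\|\zeta_j\|\ge1/2$ for all $j$. By (14), for $m\le j<q$,

$$
\|V_j^Tv_{j+1}\|\le4\big\|[\zeta_1,\dots,\zeta_j]^T\zeta_{j+1}\big\|\lesssim N\varepsilon\chi^2+\sqrt N\mu\lesssim c_1/\sqrt N .
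$$

For small $c_1$, the left side is less than $\theta/2$. By (9), each vector is accepted. ∎

## 5. Counting reductions

In this section the probe is monomial, and $v_j$ and $\tilde H$ refer to the vectors finally accepted in the run. Put

$$
\eta_j=\tilde H_{j+1,j}=\|z_{j+1}\|/\|z_j\|\le2\alpha .
$$

We show that a short block forces a product of consecutive $\eta_j/\alpha$ to be small. Unless $A$ is ill conditioned, this in turn forces a large drop in the residual.

**Lemma 9.** *Suppose a block starts at $m$, that $m<q\le m+s$, and that the run accepts a vector with index $q$, in this block or a later one. If*

$$
N^2\varepsilon\prod_{j=m}^{q-1}\Big(\frac{14\alpha}{\eta_j}\Big)^2\le c_2,
$$

*then this block accepts its vectors with indices $m+1,\dots,q$.*

*Proof.* Put $t=q-m$, $\Lambda_j=\prod_{i=m}^{j-1}(6\alpha/\eta_i)$ and $\Lambda=\Lambda_q$. Since $5\cdot6^2\le14^2$, the hypothesis gives $N^2\varepsilon\,5^t\Lambda^2\le c_2$.

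*Bounding $\chi$.* Rescale the probe as

$$
X=\Big[V_m,\ \frac{y_{m+1}}{\alpha\|z_m\|},\ \dots,\ \frac{y_q}{\alpha^t\|z_m\|}\Big].
$$

Its columns have norm at most $(1+\varepsilon)^t\le2$. We have $AX_{q-1}=XT'+F$ with $\|F\|\lesssim N\varepsilon\alpha$, where the first $m-1$ columns of $T'$ are those of $\tilde H$, and $T'e_j=\alpha e_{j+1}$ for $m\le j<q$. These two groups of columns occupy disjoint rows, so $\|T'\|\le2\alpha$. Append a zero column to $T'$ and to $F$.

Define $\xi_j\in\mathbb R^q$ by $\xi_j=e_j$ for $j\le m$, and

$$
\eta_j\xi_{j+1}=T'\xi_j-\sum_{i\le j}\tilde H_{ij}\xi_i\qquad(m\le j<q).
$$

The matrix $\Xi=[\xi_1,\dots,\xi_q]$ is upper triangular and nonsingular. Moreover,

$$
\|\Xi_{j+1}\|\le(1+4\alpha/\eta_j)\|\Xi_j\|\le(6\alpha/\eta_j)\|\Xi_j\|,
$$

so $\|\Xi_j\|\le\Lambda_j$.

Let $f_j$ be column $j$ of the error in (8). The differences $w_j=v_j-X\xi_j$ vanish for $j\le m$ and satisfy

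$$
\eta_jw_{j+1}=Aw_j-\sum_{i\le j}\tilde H_{ij}w_i-f_j+F\xi_j .
$$

Thus $a_j=\|[w_1,\dots,w_j]\|$ obeys $a_{j+1}\le(6\alpha/\eta_j)\big(a_j+O(N\varepsilon)\Lambda_j\big)$. Dividing by $\Lambda_{j+1}$ and summing gives

$$
\|V_q-X\Xi\|\lesssim N^2\varepsilon\Lambda\le c_2.
$$

Hence $\sigma_{\min}(X\Xi)\ge1/2$, and so

$$
\sigma_{\min}(X)\ge\frac1{2\Lambda},\qquad\chi\le4\Lambda .
$$

Since $\tau\le2$, the first hypothesis of Proposition 8 holds when $c_2\le c_1/40$. We may therefore use (13).

*Bounding $\Gamma$.* For a solution of (12), put

$$
\gamma_j=\|[d_m,\dots,d_j]\|+\max_i\|\psi_i\|/\alpha.
$$

Since $\|K\|\le2\alpha$,

$$
\gamma_{j+1}\le\Big(1+\frac{3\alpha}{K_{j+1,j}}\Big)\gamma_j\le\frac{5\alpha}{K_{j+1,j}}\gamma_j .
$$

The product of the $K_{j+1,j}=\omega_{j+1}/\omega_j$ telescopes, so $\Gamma\le(5\alpha)^t\|z_m\|/S_{qq}$.

Scale the columns of $S_q$ as those of $Y_q$ were scaled to obtain $X$. The last diagonal entry of the resulting triangular matrix is at least its smallest singular value. By (13),

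$$
\frac{S_{qq}}{\alpha^t\|z_m\|}\ge\frac{\sigma_{\min}(X)}{\sqrt2}\ge\frac1{3\Lambda}.
$$

So $\Gamma\le3\cdot5^t\Lambda$, and $N^2\varepsilon\chi(\chi+\tau\Gamma)\le40N^2\varepsilon\,5^t\Lambda^2\le c_1$. Proposition 8 completes the proof. ∎

### Proof of Theorem 3

By (7), it suffices to bound $\nu$. If $\kappa\ge\varepsilon^{-1/2}$, the first claim follows from $\nu\le p$, and the hypothesis of the second cannot hold. Assume therefore that $\kappa<\varepsilon^{-1/2}$, so that $N^{3/2}\varepsilon\kappa\le\sqrt{c_0}$.

For $j<p$, apply (10) and (11) with $k=j$:

$$
\frac{|C_{jj}|}{\|z_j\|}\ge\sigma_{\min}(CD_j^{-1})\ge\frac{\sqrt3}2\sigma_{\min}(A)-O(N^{3/2}\varepsilon\alpha)\ge\frac{0.6\,\alpha}\kappa .
$$

Also $|L_{j+1,j}|/\|z_j\|\le(1+O(\varepsilon))\eta_j$, and $|\sin\varphi_j|=(1+O(\varepsilon))|L_{j+1,j}/C_{jj}|$. Hence

$$
|\sin\varphi_j|\le2\kappa\eta_j/\alpha. \tag{16}
$$

The run did not stop before step $p$, so $\rho_{p-1}\ge\varepsilon\|b\|/2$. Equivalently,

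$$
\sum_{j<p}\log\frac1{|\sin\varphi_j|}\le\log\frac2\varepsilon. \tag{17}
$$

Consider a short block that starts at $m$ and accepts $t<s$ vectors. The next block starts at $m+t\le p$, and equality holds for at most one short block. For every other short block, $q=m+t+1$ satisfies $q\le p$ and $q\le m+s$. The run accepts a vector with index $q$, but this block does not. By Lemma 9, with $c_0\le c_2^2$,

$$
\prod_{j=m}^{m+t}\frac{14\alpha}{\eta_j}>\Big(\frac{c_2}{N^2\varepsilon}\Big)^{1/2}\ge\varepsilon^{-1/4}.
$$

Together with (16), this gives

$$
\sum_{j=m}^{m+t}\Big(\log(28\kappa)+\log\frac1{|\sin\varphi_j|}\Big)\ge\frac14\log\frac1\varepsilon. \tag{18}
$$

All terms are nonnegative, and each $j<p$ occurs in at most two of these sums. Adding them and using (17), we obtain

$$
\frac{\nu-1}4\log\frac1\varepsilon\le2p\log(28\kappa)+2\log\frac2\varepsilon .
$$

Thus $\nu\lesssim1+p\log(2\kappa)/\log(1/\varepsilon)$, which proves the first claim.

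If $(28\kappa)^s\le\varepsilon^{-1/8}$, the terms $\log(28\kappa)$ contribute at most half of the right side of (18). Then $(\nu-1)\log(1/\varepsilon)\le16\log(2/\varepsilon)$. For small $c_0$ this forces $\nu\le17$, and (7) gives the second claim.

The final claim follows by inserting the stated $s$ and the bound on $\nu$ into (7), and applying Theorem 1(c). ∎

## 6. The lower bound

We use a resisting oracle in the sense of [12], built on the cyclic shift, which is the standard example of GMRES stagnation [11]. Lower bounds on the number of exact products appear in [7]. Here the resource is reductions, and the obstruction is rounding error.

### Proof of Theorem 4

Write $n=2m$, and denote the coordinate vectors by $e_1,\dots,e_m,f_1,\dots,f_m$. With indices taken modulo $m$, define

$$
Ae_i=\kappa^{-1}e_{i+1},\qquad Af_i=f_{i+1},\qquad b=e_1 .
$$

This matrix is normal, with norm $1$ and condition number $\kappa$. Write $v[i]=e_i^Tv$. The *depth* of $v$ is the largest $i$ with $v[i]\ne0$, or $0$ if there is none.

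If $x$ has depth less than $m$, then $Ax\perp b$, and

$$
\|b-Ax\|^2\ge1+\frac{\|x\|^2}{\kappa^2}\ge\frac{(1+\|x\|)^2}{2\kappa^2}.
$$

A successful output must therefore have depth $m$.

Split the run into at most $r+1+M/m$ phases, each containing no reduction and at most $m$ products. We prove the following claim.

*Claim.* Suppose all vectors held at the start of a phase have depth at most $h$, where $h\ge1$ and $h+d<m$. Then there are admissible errors for which all vectors held at its end have depth at most $h+d$.

The operations of the phase, including their coefficients, are determined when it begins. We answer all its products exactly with the matrix

$$
A^{(\lambda)}=A-\kappa^{-1}e_{h+d+1}e_{h+d}^T+\frac{\lambda\varepsilon}2f_1e_h^T,
$$

where $\lambda\in[-1,1]$ is still to be chosen. The second term keeps all depths at most $h+d$. It remains to choose $\lambda$ so that the errors are admissible.

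Let $v(\lambda)$ be any vector held during the phase. Its components $v[i]$ do not depend on $\lambda$. We assert that there is a polynomial $\pi(z)=\sum_i\pi_iz^i$, independent of $\lambda$ and of degree less than the number of products made so far in the phase, such that

$$
v(\lambda)=v(0)+\frac{\lambda\varepsilon}2\pi(A)f_1,\qquad v[h+i]=\kappa^{-i}\pi_{i-1}\quad(1\le i\le d).
$$

This holds with $\pi=0$ for the initial vectors, and it is preserved by linear combinations. Multiplication by $A^{(\lambda)}$ preserves it, with $\pi(z)$ replaced by $z\pi(z)+v[h]$.

Since $\deg\pi<m$, we have $f_d^T\pi(A)f_1=\pi_{d-1}$. Therefore

$$
f_d^Tv(\lambda)=f_d^Tv(0)+\frac{\lambda\varepsilon}2\kappa^d\,v[h+d].
$$

For each of the at most $m$ vectors that are multiplied in the phase, consider the set of $\lambda$ for which

$$
|f_d^Tv(\lambda)|<\frac{\varepsilon\kappa^d}{2m}\,|v[h+d]| .
$$

This set is empty or an open interval of length $2/m$. At most $m$ such intervals cannot cover the closed interval $[-1,1]$. Choose $\lambda\in[-1,1]$ outside all of them. Since $\kappa^d\ge4m/\varepsilon^2$, every multiplied vector then satisfies

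$$
|v[h+d]|\le\frac{2m}{\varepsilon\kappa^d}\|v\|\le\frac\varepsilon2\|v\|.
$$

It follows that $\|(A^{(\lambda)}-A)v\|\le\varepsilon\|v\|$, which proves the claim.

The initial depth is $1$. Reaching depth $m$ therefore requires $(r+1+M/m)\,d\ge m-1$, which is the stated bound. ∎

## 7. Failure of the classical process

### Proof of Proposition 5

Let $b=e_1$, and define

$$
\begin{aligned}
Ae_1&=e_2, & Ae_j&=e_{j+1}+e_j+2e_{j-1}&&(j\ge3\text{ odd}),\\
Ae_n&=e_1-2e_2-e_3,\qquad & Ae_j&=e_{j+1}+2e_j&&(j<n\text{ even}).
\end{aligned}
$$

The solution is $x=e_2+e_n$. With $\Pi$ the cyclic shift,

$$
A=\Pi\Big(I+2\sum_{j<n\text{ even}}e_{j-1}e_j^T\Big)\Big(I+\sum_{j\ge3\text{ odd}}e_{j-1}e_j^T\Big)\big(I-e_2e_n^T\big).
$$

Up to permutation, the last three factors are direct sums of an identity and blocks $\left[\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right]$, with $c=2,1,-1$ respectively. Such a block and its inverse both have norm $(|c|+\sqrt{c^2+4})/2$. Hence

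$$
\kappa(A)\le(1+\sqrt2)^2\Big(\frac{1+\sqrt5}2\Big)^4<40 .
$$

The classical method uses the blocks $[v_{2i-1},Av_{2i-1}]$ as its basis $B$, where the $v_j$ come from orthogonalizing $[b,AB]$. By induction, the first $n$ columns of $[b,AB]$ form a unit upper triangular matrix with small integer entries. Gram–Schmidt therefore produces $v_j=e_j$ without rounding error.

The first block is orthonormal. Every other block has Gram matrix $\left[\begin{smallmatrix}1&1\\1&6\end{smallmatrix}\right]$, and hence condition number less than $3$.

Every iterate has the form $\hat x=\mathrm{fl}(By)$ for a floating-point vector $y$, padded with zeros if necessary. Write $n=2m$ and $a_i=y_{2i}$. The even components of $\hat x$ are

$$
\hat x_{2i}=\mathrm{fl}(a_i+2a_{i+1})\quad(i<m),\qquad\hat x_n=a_m .
$$

Suppose that $\|\hat x-x\|\le1/4$. Then $|a_m|\ge3/4$, and $|a_i+2a_{i+1}|\le1/2$ for $2\le i<m$. For these $i$,

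$$
|a_i|-\tfrac12\ge2\big(|a_{i+1}|-\tfrac12\big),
$$

so $|a_2|\ge2^{m-4}\ge2^{53}$. Since $|a_1+2a_2|\le2$, also $|a_1|\ge2^{53}$.

Double precision numbers of this size are even integers. Thus $\hat x_2$ is either $0$ or at least $2$ in modulus, contradicting $|\hat x_2-1|\le1/4$.

Hence $\|\hat x-x\|>1/4$, however $y$ was computed. Finally,

$$
\|\hat x-x\|\le\kappa(A)\operatorname{be}(\hat x)\big(\|x\|+\|\hat x\|\big)\le40\operatorname{be}(\hat x)\big(2\sqrt2+\|\hat x-x\|\big),
$$

which gives $\operatorname{be}(\hat x)>1/500$. ∎

## References

1. Z. Bai, D. Hu and L. Reichel, A Newton basis GMRES implementation, *IMA J. Numer. Anal.* 14 (1994).
2. P. D. Brubeck, Y. Nakatsukasa and L. N. Trefethen, Vandermonde with Arnoldi, *SIAM Rev.* 63 (2021).
3. L. Burke, E. Carson and Y. Ma, On the numerical stability of sketched GMRES, arXiv:2503.19086.
4. A. Buttari, N. J. Higham, T. Mary and B. Vieublé, A modular framework for the backward error analysis of GMRES, *IMA J. Numer. Anal.* 46 (2026).
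5. E. Carson and Y. Ma, On the backward stability of s-step GMRES, arXiv:2409.03079.
6. E. Carson and Y. Ma, A stable one-synchronization variant of reorthogonalized block classical Gram–Schmidt, arXiv:2411.07077.
7. M. Dereziński, E. N. Epperly and R. A. Meyer, The matrix-vector complexity of $Ax=b$, arXiv:2602.04842.
8. J. Drkošová, A. Greenbaum, M. Rozložník and Z. Strakoš, Numerical stability of GMRES, *BIT* 35 (1995).
9. N. J. Higham, *Accuracy and Stability of Numerical Algorithms*, 2nd ed., SIAM, 2002.
10. M. Hoemmen, *Communication-Avoiding Krylov Subspace Methods*, PhD thesis, University of California, Berkeley, 2010.
11. N. M. Nachtigal, S. C. Reddy and L. N. Trefethen, How fast are nonsymmetric matrix iterations?, *SIAM J. Matrix Anal. Appl.* 13 (1992).
12. A. S. Nemirovsky and D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.
13. C. C. Paige, M. Rozložník and Z. Strakoš, Modified Gram–Schmidt (MGS), least squares, and backward stability of MGS-GMRES, *SIAM J. Matrix Anal. Appl.* 28 (2006).
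14. G. W. Stewart, Backward error bounds for approximate Krylov subspaces, *Linear Algebra Appl.* 340 (2002).
15. K. Świrydowicz, J. Langou, S. Ananthan, U. Yang and S. Thomas, Low synchronization Gram–Schmidt and generalized minimal residual algorithms, *Numer. Linear Algebra Appl.* 28 (2021).
16. Z. Xu, J. J. Alonso and E. Darve, A numerically stable communication-avoiding s-step GMRES algorithm, arXiv:2303.08953.
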